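\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\aaa}{\mathfrak{a}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\Norm}{\mathrm{N}}
\newcommand{\ve}{\varepsilon}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}

\title{Spins in fields of large discriminant and the $16$-rank of $\Q(\sqrt{-pq})$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $p\equiv 3\bmod 4$ and $q\equiv 1\bmod 4$ be prime numbers. We prove that the class number of $\Q(\sqrt{-pq})$ is divisible by $16$ for one eighth of the pairs $(p,q)$, whether these are ordered by $pq$ or by $\max(p,q)$. This determines the distribution of the $16$-rank among imaginary quadratic fields with non-trivial cyclic $2$-class group. In both orderings, the class number is $0$ and $8$ modulo $16$ equally often up to a power-saving error. The main step is to show that a spin symbol oscillates over the primes of a varying number field as soon as their norms pass the square root of the discriminant by a small power. All results are unconditional.
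\end{abstract}

\section{Introduction}\label{sIntro}

Friedlander and Iwaniec \cite{FI} proved that a Jacobi symbol attached to the Gaussian primes oscillates, and Friedlander, Iwaniec, Mazur, and Rubin \cite{FIMR} studied such ``spins'' in fields of higher degree. Beginning with Milovic \cite{Mil1}, spins have been used to find the distribution of the $16$-rank of class groups in several families $\{\Q(\sqrt{dp})\}_p$. In each case $d$ is fixed, and the spin is defined in a fixed field of class number one.

This paper treats the family $\{\Q(\sqrt{-pq})\}_{p,q}$, in which both primes vary. It contains almost all imaginary quadratic fields whose $2$-class group is cyclic and non-trivial. Here the $16$-rank is given by a spin of $p$ in $\Q(\sqrt q)$, and also by a spin of $q$ in $\Q(i,\sqrt{-p})$. When $p$ and $q$ have the same size, we must therefore sum over primes whose norms are no larger than the discriminant of the field.

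Two new ingredients make this possible. The first is a spin defined on all ideal classes, with an exact formula for its variation along a line of ideals. The second is a way of averaging over such lines which needs no fundamental domain for the units, and which allows Burgess's method to be applied to all ideal classes at once.

We first define the spin. Let $\ell$ be an odd prime, and let $d=\pm\ell$ with $d\equiv1\bmod4$. Put
$$
k=\begin{cases}\Q&\text{if }\ell\equiv1\bmod4,\\ \Q(i)&\text{if }\ell\equiv3\bmod4,\end{cases}
\qquad g=[k:\Q],\qquad K=k(\sqrt d),\qquad \omega=\frac{1+\sqrt d}{2}.
$$
Let $R$ be the ring of integers of $k$, so that $\OO=R\oplus R\omega$ is that of $K$. We write $\nu\mapsto\nu'$ for the non-trivial automorphism of $K/k$. The field $\OO/\sqrt d\,\OO=R/\ell R$ has $\ell^g\equiv1\bmod4$ elements. Let $\chi$ be a character of order $4$ of its multiplicative group, extended by zero; if $k=\Q(i)$, we take the quartic residue symbol. Only one prime ramifies in $K/k$, so by genus theory the narrow class number $h$ of $K$ is odd.

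Call a non-zero ideal $\nn\subset\OO$ \emph{admissible} if it is coprime to $2\nn'$. Call $\nu\in\OO$ admissible if it is totally positive and generates an admissible ideal; positivity is an empty condition if $k=\Q(i)$. For admissible $\nu=A+B\omega$ with $A,B\in R$, set
$$
\kappa(\nu)=\prod_{v\mid B}(A,B)_v,\qquad [\nu]=\kappa(\nu)\chi(\nu).
$$
Here $v$ runs over primes of $R$, even or odd, $(\cdot,\cdot)_v$ is the quadratic Hilbert symbol, and $\kappa(\nu)=1$ if $B=0$. Let $U^+$ be the group of totally positive units of $\OO$, and let $U_0=\{u^2:u\in U^+,\ u\equiv1\bmod8\}$. Take any function
$$
\Psi:(\OO/16\OO)^\times\to\{z\in\mathbb C:|z|\le1\}.
$$
If $\nn$ is not admissible, put $s_\nn=0$. If it is, let $\nu$ be a totally positive generator of $\nn^h$ and put
\begin{equation}\label{defs}
s_\nn=\frac1{[U^+:U_0]}\sum_{u\in U^+/U_0}\Psi(u\nu)[u\nu].
\end{equation}
This is well defined by Lemma~\ref{lMult}(ii). Our main analytic result is the following; note that $K$ has discriminant $\ell$ if $g=1$ and $16\ell^2$ if $g=2$.

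\begin{theorem}\label{tSpin}
For every $\ve>0$ there is $\delta>0$ such that, for all odd primes $\ell$, all $\Psi$, and all $X\ge\ell^{g/2+\ve}$,
$$
\sum_{\Norm\pp\le X}s_\pp\ll_\ve X^{1-\delta},
$$
where $\pp$ runs over the prime ideals of $\OO$.
\end{theorem}

From now on, $p$ denotes a prime congruent to $3$ modulo $4$ and $q$ a prime congruent to $1$ modulo $4$. Let $h(D)$ be the class number of the quadratic field of discriminant $D$, and put
$$
e(pq)=\begin{cases}1&\text{if }h(-pq)\equiv0\bmod16,\\-1&\text{if }h(-pq)\equiv8\bmod16,\\0&\text{otherwise.}\end{cases}
$$

\begin{theorem}\label{tUniform}
For every $\ve>0$ there is $\delta>0$ such that
\begin{align*}
\sum_{p\le X}e(pq)&\ll_\ve X^{1-\delta}\quad\text{for all $q$ and all }X\ge q^{1/2+\ve},\\
\sum_{q\le X}e(pq)&\ll_\ve X^{1-\delta}\quad\text{for all $p$ and all }X\ge p^{1+\ve}.
\end{align*}
\end{theorem}

Together these two ranges cover all relative sizes of $p$ and $q$.

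\begin{theorem}\label{tTwo}
There is an absolute constant $\delta>0$ such that, for all $P,Q,X\ge1$,
$$
\sum_{p\le P}\sum_{q\le Q}e(pq)\ll(PQ)^{1-\delta}\qquad\text{and}\qquad\sum_{pq\le X}e(pq)\ll X^{1-\delta}.
$$
\end{theorem}

\begin{theorem}\label{tDensity}
Let $a\in\{0,8\}$.
\begin{enumerate}
\item[(i)] There is an absolute constant $\delta>0$ such that, for $X\ge5$,
$$
\frac{\#\{p,q\le X:\ h(-pq)\equiv a\bmod16\}}{\#\{p,q\le X\}}=\frac18+O(X^{-\delta}).
$$
\item[(ii)] Order the imaginary quadratic fields with non-trivial cyclic $2$-class group by the absolute value of the discriminant. Those with class number congruent to $a$ modulo $16$ have density $1/8$.
\end{enumerate}
\end{theorem}

Finally, Theorem~\ref{tUniform} produces small primes with prescribed $16$-rank.

\begin{corollary}\label{cLeast}
For every $\ve>0$ there is $\delta>0$ such that, for all but $O_\ve(Q^{1-\delta})$ primes $q\le Q$, the function $e(pq)$ takes both values $\pm1$ on the primes $p\le Q^{1/2+\ve}$.
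\end{corollary}

\section{Discussion of results}

\subsection{Cyclic $2$-class groups}
By genus theory, an imaginary quadratic field has non-trivial cyclic $2$-class group exactly when two primes divide its discriminant. The weighting of Cohen and Lenstra \cite{CL}, extended to the prime $2$ by Gerth \cite{Ger}, predicts that $2^j$ divides the class number for a proportion $2^{1-j}$ of these fields. For $j\le3$ this follows from the classical criteria (see \cite{LW,Yam})
\begin{equation}\label{eRedei}
4\mid h(-pq)\iff\leg pq=1,\qquad 8\mid h(-pq)\iff -p\text{ is a fourth power modulo }q.
\end{equation}
Theorem~\ref{tDensity} is the case $j=4$. Criteria for $16\mid h(-pq)$ were found by Leonard and Williams \cite{LW} and by Yamamoto \cite{Yam}. They involve a solution of an auxiliary equation depending on both primes, and so do not lead directly to a density.

\subsection{Families with one varying prime}
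Cohn and Lagarias \cite{CoLa} conjectured densities for the $2$-power ranks in the families $\{\Q(\sqrt{dp})\}_p$ with $d$ fixed. The density for the $16$-rank was obtained by Milovic \cite{Mil1} for the discriminants $-8p$, by Koymans and Milovic \cite{KM1} for $-8q$, and by Koymans \cite{Koy} for $-4q$; the last case had been proved conditionally in \cite{KM2}. The work closest to ours is that of Piccolo \cite{Pic}, who treated $-pq$ for fixed $p\in\{3,7,11,19,43,67,163\}$. Milovic \cite{Mil1} points to the class group of the auxiliary field as one of the obstacles to more general results.

Allowing an arbitrary fixed prime would not be enough for Theorem~\ref{tTwo} or Theorem~\ref{tDensity}(i). Nor would a bound that loses a large power of that prime, since both statements require cancellation when $p\asymp q$. The range in Theorem~\ref{tSpin} is the natural limit of our method. The class number of $K$ times its regulator is about $\ell^{g/2}$, and a typical ideal of smaller norm has no nearby ideal in its class with which it could be compared.

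\subsection{Families with several varying primes}
Milovic \cite{Mil2} studied the $8$-rank in families with two varying primes. Over all imaginary quadratic fields, the distribution of the $4$-rank is due to Fouvry and Kl\"uners \cite{FK}, and that of all higher $2$-power ranks to Smith \cite{Smi}. Smith's method varies many prime factors of the discriminant at once, and the fields considered here have density zero in his family. We prove nothing about the $32$-rank or about real quadratic fields.

\section{Preliminaries}

\subsection{Notation and standard estimates}
All implied constants are independent of $\ell$ and $\Psi$. We write $X^{o(1)}$ for a quantity that is $O(X^{\ve'})$ for each $\ve'>0$. The number of ideals of $\OO$ of norm $n$ is at most $\tau_4(n)=n^{o(1)}$, and $[U^+:U_0]\ll1$ because $K$ has unit rank one. We regard $K$ as a subfield of $\mathbb C$. Its two archimedean places are given by $|\nu|$ and $|\nu'|$. For an ideal $\nn$, the letter $n$ denotes a generator of $\Norm_{K/k}\nn$, so that $\Norm\nn=|n|^g$.

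The quadratic symbol $\leg ab$ and the quartic symbol $\leg ab_4$ are always taken with respect to the \emph{odd part} of the ideal generated by $b$. For $a\in R$, the symbol of $a$ at an ideal of $\OO$ equals its symbol in $k$ at the relative norm of that ideal. Every $2$-adic unit of $k$ congruent to $1$ modulo $8$ is a square.

We use two standard bounds; see \cite[Chapters 11 and 5]{IK}.
\begin{itemize}
\item (Weil) If $f$ is a polynomial over $R/\ell R$ that is not a constant times a fourth power, then $|\sum_{\rho\bmod\ell}\chi(f(\rho))|\le(\deg f)\ell^{g/2}$.
\item (Convexity) If $\phi$ is a non-principal ray class character of $K$ modulo $\mathfrak f$, then for $Z\ge1$,
\begin{equation}\label{eConvex}
\sum_{\mm}\phi(\mm)\exp(-\Norm\mm/Z)\ll Z^{1/2}(\ell^g\Norm\mathfrak f)^{1/4+o(1)}.
\end{equation}
\end{itemize}

\subsection{The Jacobi--Kubota symbol}
For $\nu=A+B\omega$ and $\nu_0=A_0+B_0\omega$, put
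$$
\det(\nu_0,\nu)=A_0B-AB_0=(\nu\nu_0'-\nu'\nu_0)/\sqrt d.
$$
If $\nu$ is admissible, then $A$ and $B$ are coprime. If moreover $k=\Q$, then $A=(\nu'\omega-\nu\omega')/\sqrt d>0$. Our first lemma is a form of Kubota's theorem \cite{Kub}.

\begin{lemma}\label{lKubota}
Let $\nu\equiv\nu_0\bmod8$ be distinct admissible elements, and let $\Delta=\det(\nu_0,\nu)$. Then $\Delta\ne0$, there is $x\in R$ with $\nu\equiv x\nu_0\bmod\Delta$, and
$$
\kappa(\nu)\kappa(\nu_0)=\leg x\Delta.
$$
\end{lemma}

\begin{proof}
If $\Delta=0$, then $\nu/\nu_0$ is a unit of $R$ congruent to $1$ modulo $8$, so $\nu=\nu_0$. Extending $\nu_0$ to an $R$-basis of $\OO$ shows that $x$ exists, is unique modulo $\Delta$, and is coprime to $\Delta$.

Suppose that $B_0=0$. Then $A_0$ is a unit, $8\mid B$, and $x=A/A_0$. At the place above $2$ we have $(A,B)_v=(A_0,B)_v$, which equals $\leg{A_0}B$ by the product formula. So $\kappa(\nu)=\leg{AA_0}B$, as required. The case $B=0$ is symmetric.

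Now let $BB_0\ne0$. For each place $v$ of $k$, put $G_v=(B,-B_0)_v(\Delta,BB_0)_v$. If $AA_0\ne0$, then expanding the Steinberg relation $(A_0B/\Delta,-AB_0/\Delta)_v=1$ gives
\begin{equation}\label{eStein}
(A,B)_v(A_0,B_0)_vG_v=(A_0,-A)_v(\Delta,AA_0)_v.
\end{equation}
We use this only when $v$ is real or divides both $B$ and $B_0$, and then $AA_0\neq0$. Let $L_v$ be the product of $G_v$ and the factors of $\kappa(\nu)$ and $\kappa(\nu_0)$ at $v$. By the product formula, $\kappa(\nu)\kappa(\nu_0)=\prod_vL_v$. For an odd prime $v$ there are four cases.
\begin{itemize}
\item If $v\nmid BB_0$, then $L_v=(\Delta,BB_0)_v$.
\item If $v\mid B$ and $v\mid B_0$, then $A$ and $A_0$ are units at $v$, and $L_v=(\Delta,AA_0)_v$ by \eqref{eStein}.
\item If $v\mid B$ and $v\nmid B_0$, then $\Delta\equiv-AB_0\not\equiv0\bmod v$, and $L_v=(-AB_0\Delta,B)_v=1$.
\item If $v\nmid B$ and $v\mid B_0$, then $\Delta\equiv A_0B\not\equiv0\bmod v$, and $L_v=(A_0B\Delta,B_0)_v=1$.
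\end{itemize}
In each case $L_v$ is the factor of $\leg x\Delta$ at $v$. Let $v\mid2$. If $v\nmid B$, then $BB_0$ is a square at $v$ and $L_v=G_v=1$. If $v\mid B$, then $v\mid B_0$ and $AA_0$ is a square at $v$, so $L_v=1$ by \eqref{eStein}. At a real place, $A,A_0>0$ and \eqref{eStein} give $L_v=G_v=1$.
\end{proof}

Part (i) of the next lemma is a twisted multiplicativity of the kind found in \cite[Lemma 20.1]{FI} and \cite{Mil1}.

\begin{lemma}\label{lMult}
\begin{enumerate}
\item[(i)] If $\mu,\nu,\nu_0,\mu\nu,\mu\nu_0$ are admissible and $\nu\equiv\nu_0\bmod8$, then
$$
\kappa(\mu\nu)\kappa(\mu\nu_0)=\kappa(\nu)\kappa(\nu_0)\leg{\nu\nu_0}{\mu'}.
$$
\item[(ii)] If $\mu,\xi,\mu\xi$ are admissible and $\xi\equiv1\bmod8$, then $[\mu\xi^2]=[\mu]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We may assume $\nu\ne\nu_0$. With $\Delta=\det(\nu_0,\nu)$, we have $\det(\mu\nu_0,\mu\nu)=\mu\mu'\Delta$. Choose $x\in R$ with $\mu\nu\equiv x\mu\nu_0\bmod\mu\mu'\Delta$, that is, $\nu\equiv x\nu_0\bmod\mu'\Delta$. Two applications of Lemma~\ref{lKubota} give
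$$
\kappa(\mu\nu)\kappa(\mu\nu_0)=\leg x\Delta\leg x{\mu\mu'}=\kappa(\nu)\kappa(\nu_0)\leg{\nu\nu_0}{\mu'}.
$$

(ii) By (i) for the pair $\xi^2,1$, it suffices to show that $[\xi^2]=1$. Let $\xi=A+B\omega\ne1$, and put $a=A+B/2=(\xi+\xi')/2$. Then $a$ is odd, $a\equiv\xi\bmod\sqrt d$, and $a>0$ if $k=\Q$. We have $\xi^2=A_1+2aB\omega$ with $A_1=A^2+(d-1)B^2/4$. Since $A_1$ is congruent to $1$ modulo $8$, to $A^2$ modulo $B$, and to $d(B/2)^2$ modulo $a$,
$$
\kappa(\xi^2)=\leg da=\leg a\ell=\chi(\xi)^2.
$$
The middle equality is quadratic reciprocity, as $K/k$ is unramified above $2$. Hence $[\xi^2]=\chi(\xi)^4=1$.
\end{proof}

For an ideal $\nn$ and $\eta\in K$, put
$$
y_\nn(\eta)=n(\eta-\eta')/\sqrt d.
$$
This is the $\omega$-coordinate of $n\eta$. Since $n\nn^{-1}=\nn'$, it lies in $R$ when $\eta\in\nn^{-1}$. The following formula describes the spin along a line of ideals. Neither the class number nor the units appear in it.

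\begin{prop}\label{pLine}
Let $\nn$ be admissible, let $\eta\in\nn^{-1}\setminus R$, and put $y=y_\nn(\eta)$. Then $y\ne0$, and there is $\lambda\in R$ with $\eta-\lambda\in y\nn^{-1}$. For every $t\in16R$ such that $1+t\eta$ is totally positive,
$$
s_{(1+t\eta)\nn}=s_\nn\,\chi(1+t\eta)\leg{1+t\lambda}{y}.
$$
\end{prop}

\begin{proof}
No prime of $R$ divides $\nn$, so the kernel of $y_\nn:\nn^{-1}\to R$ is $k\cap\nn^{-1}=R$. The map is onto: a prime of $R$ dividing the $\omega$-coordinates of $\alpha$ and $\omega\alpha$ divides $\alpha$, and this cannot happen for all $\alpha\in\nn'$. Thus $\nn^{-1}=R\oplus R\theta$ with $y_\nn(\theta)=1$, and $\eta=\lambda+y\theta$ with $y\neq0$.

Let $t\ne0$, and put $x=1+t\lambda$ and $\xi=1+t\eta=x+ty\theta$. The ideal $\xi\nn$ is integral and odd. It fails to be admissible exactly when it is divisible by $\sqrt d$ or by a prime of $R$, that is, when $\chi(\xi)=0$ or $x$ and $y$ have a common factor. In that case both sides vanish.

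Assume that $\xi\nn$ is admissible. Choose a prime ideal $\aaa$ of degree one and sufficiently large norm such that $\aaa\nn=(\gamma)$, with $\gamma\equiv1\bmod16$ totally positive. Then $\gamma$ and $\xi\gamma$ are admissible and congruent to $1$ modulo $16$. Let $\nu$ be a totally positive generator of $\nn^h$. We apply Lemma~\ref{lMult}(i) to the pair $\xi^h\nu,\nu$ and the generator $\mu=\gamma^h/\nu$ of $\aaa^h$, and then Lemma~\ref{lMult}(ii). Since $h$ is odd, we get
\begin{equation}\label{eRatio}
\frac{[\xi^h\nu]}{[\nu]}=\leg\xi{\aaa'}\frac{[(\xi\gamma)^h]}{[\gamma^h]}=\leg\xi{\aaa'}\frac{[\xi\gamma]}{[\gamma]}=\leg\xi{\aaa'}\chi(\xi)\kappa(\xi\gamma)\kappa(\gamma).
\end{equation}
Now $\det(\gamma,\xi\gamma)=aty$, where $a=\gamma\gamma'/n$ generates $\aaa\aaa'$. Choose $x_1\in R$ with $\xi\gamma\equiv x_1\gamma\bmod aty$. Then $\xi-x_1\in ty\aaa'\nn^{-1}$, so $x_1\equiv x\bmod ty$ and $x_1\equiv\xi\bmod\aaa'$. By Lemma~\ref{lKubota} and the congruence $x\equiv1\bmod t$,
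$$
\kappa(\xi\gamma)\kappa(\gamma)=\leg{x_1}{aty}=\leg\xi{\aaa'}\leg xy.
$$
Insert this into \eqref{eRatio}, note that $\xi^h\nu\equiv\nu\bmod16$, and average over $\nu$.
\end{proof}

\subsection{Quadratic forms with a given root modulo $\ell$}

\begin{lemma}\label{lCount}
Let $H\ge\sqrt\ell$, and let $y,\rho\in R$ with $y\ne0$. The number of $(n,b,c)\in R^3$ with $|n|,|b|,|c|\ll H$ and
$$
b^2-4nc=dy^2,\qquad b\equiv2\rho n\bmod\ell,\qquad c\equiv\rho^2n\bmod\ell
$$
is at most $H^{o(1)}(1+H\ell^{-2/3})^g$.
\end{lemma}

\begin{proof}
By the pigeonhole principle there is a non-zero $(u,v,w)\in R^3$ with entries $O(\ell^{1/3})$ such that $u+2v\rho+w\rho^2\equiv0\bmod\ell$. We can arrange that $E=v^2-uw\ne0$. Indeed, if $E=0$ and $w\ne0$, then $(v+w\rho)^2\equiv0\bmod\ell$, and we use $(2v,w,0)$ instead. If $E=w=0$, then $v=0$ and $\ell\mid u$, so $\ell\ll1$ and we use $(0,\ell,0)$.

For every triple counted, $M=un+vb+wc$ is a multiple of $\ell$ of size $O(H\ell^{1/3})$. It therefore suffices to show that each value of $M$ arises from $H^{o(1)}$ triples. Put $D=dy^2$, which is not a square in $k$.

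If $u=w=0$, then $M$ determines $b$, and we apply the divisor bound to $4nc=b^2-D\ne0$. Otherwise we may assume $w\ne0$, by the symmetry $(n,u)\leftrightarrow(c,w)$ of the two equations. Eliminating $c$ gives
$$
Z_1^2-EZ_2^2=w^2(M^2-ED),\qquad Z_1=2En+wM,\quad Z_2=wb+2vn,
$$
and $(Z_1,Z_2)$ determines the triple. If $M^2=ED$, then $E$ is not a square in $k$, so $Z_1=Z_2=0$. Otherwise $Z_1\pm Z_2\sqrt E$ are divisors of a fixed non-zero integer in a field of degree at most $4$, and all conjugates of these numbers have size $H^{O(1)}$. There are $H^{o(1)}$ choices for the ideals that they generate. Each ideal has $(\log H)^{O(1)}$ generators of this size, uniformly in the field, because there are only finitely many algebraic units of bounded degree and height.
\end{proof}

\subsection{Vinogradov's method}
As in \cite[Section 5]{FIMR}, the sum over primes reduces to linear and bilinear sums.

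\begin{prop}\label{pI}
Let $0<\ve\le1/450$. There is $\beta=\beta(\ve)>0$ such that, if $\ell\le H^{2-\ve}$, $H<H_1\le2H$, and $\Norm\mm\le H^\beta$, then
$$
\sum_{\substack{H<|n|\le H_1\\ \mm\mid\nn}}s_\nn\ll_\ve H^{g-\beta}.
$$
\end{prop}

\begin{prop}\label{pII}
Let $0<\vartheta<1$. There is $\beta=\beta(\vartheta)>0$ such that, if $\ell\le X^2$, $X^\vartheta\le M,N\le X$, and $|a_\mm|,|b_\nn|\le1$, then
$$
\sum_{\Norm\mm\le M}\sum_{\Norm\nn\le N}a_\mm b_\nn s_{\mm\nn}\ll_\vartheta MNX^{-\beta}.
$$
\end{prop}

These imply Theorem~\ref{tSpin}. Since $K$ varies, we give the deduction. We may assume $\ve\le1/450$. The hypothesis gives $\ell^{g/2}\le X^{1-\ve/2}$, so $\ell\le H^{2-\ve/2}$ whenever $H^g\ge X^{1-\ve/4}$. We estimate the ideals of norm at most $X^{1-\ve/4}$ trivially, and the others by Proposition~\ref{pI}. This gives $\beta_1=\beta_1(\ve)>0$ with
\begin{equation}\label{eI}
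\sum_{\Norm\nn\le x,\ \mm\mid\nn}s_\nn\ll X^{1-\beta_1}\qquad(x\le X,\ \Norm\mm\le X^{\beta_1}).
\end{equation}
Put $V=X^{\beta_1/4}$, and insert Vaughan's identity for ideals,
$$
\Lambda=\Lambda_{\le V}+\mu_{\le V}*\log\Norm-\mu_{\le V}*\Lambda_{\le V}*1+\mu_{>V}*(\Lambda_{>V}*1),
$$
into $\sum_{\Norm\nn\le x}\Lambda(\nn)s_\nn$. By \eqref{eI} and partial summation, the first three terms contribute at most $V^2X^{1-\beta_1+o(1)}$. The last term is a bilinear sum with coefficients $X^{o(1)}$ in which both norms exceed $V$. We split it into dyadic ranges, remove the condition $\Norm(\mm\nn)\le x$ by Perron's formula at the cost of a logarithm, and apply Proposition~\ref{pII}. Removing prime powers and summing by parts gives Theorem~\ref{tSpin}.

\section{Proof of Theorem~\ref{tSpin}}

It remains to prove the two propositions.

\subsection{Sums of type I}
Let $\Sigma$ be the sum in Proposition~\ref{pI}. We may assume that $H$ is large in terms of $\ve$. Put $j=\lceil20/\ve\rceil$, $\beta=\ve/(40j)$, and $m=(\Norm\mm)^{1/g}\le H^\beta$. Choose
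\begin{equation}\label{eParam}
(T,Y)=\begin{cases}(H^{3/10},H^{1/3})&\text{if }\ell\le H^{1/150},\\ (H^{\ve/20},H^{\ve/10})&\text{if }\ell>H^{1/150}.\end{cases}
\end{equation}
In both cases $m\le\min(T,H^{1/150})$ and $Y^2m\sqrt\ell\le H$.

We will replace $s_\nn$ by its average over a line $(1+t\eta)\nn$ with $|t|\ll T$. The direction $\eta$ is chosen so that $y_\nn(\eta)$ is small. Then only a few different Jacobi symbols can occur in Proposition~\ref{pLine}.

\paragraph{Choosing directions.}
Let $\mm\mid\nn$ and $H/4\le|n|\le8H$. Define a norm on $K\otimes\mathbb R$ by
$$
\|\theta\|_\nn=\max\left(Y|\theta|,\ Y|\theta'|,\ \frac{|y_\nn(\theta)|}{Ym}\right).
$$
Its unit ball is given by $|\theta|,|\theta'|\le1/Y$ and $|\theta-\theta'|\le Ym\sqrt\ell/|n|$. As $Y^2m\sqrt\ell\le H$, this ball has volume $\asymp(m\sqrt\ell/|n|)^g$. The covolume of the lattice $\mm\nn^{-1}$ has the same order. By Minkowski's theorem there is an absolute constant $C$ such that $\|\theta\|_\nn\le C$ for some non-zero $\theta\in\mm\nn^{-1}$.

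By a \emph{pair} we mean $(\nn,\eta)$ with $\mm\mid\nn$ and $0\ne\eta\in\mm\nn^{-1}$. Put $\varphi(x)=\max(0,2-x/C)$ and
$$
W(\nn)=\sum_{0\ne\theta\in\mm\nn^{-1}}\varphi(\|\theta\|_\nn)\ge1,\qquad w(\nn,\eta)=\frac{\varphi(\|\eta\|_\nn)}{W(\nn)}.
$$
Then $0\le w\le1$ and $\sum_\eta w(\nn,\eta)=1$. The ball of radius $3C$ is covered by $O(1)$ balls of radius $C/2$. Each of these contains at most as many lattice points as the ball of radius $C$ about the origin. Hence
\begin{equation}\label{eDouble}
\#\{\theta\in\mm\nn^{-1}:\|\theta\|_\nn\le3C\}\ll W(\nn).
\end{equation}

\paragraph{Averaging along lines.}
Let $\TT=\{16a:1\le a\le T\}$ if $g=1$, and $\TT=\{16(a_1+a_2i):1\le a_1,a_2\le T\}$ if $g=2$. Take a pair with $H/2\le|n|\le4H$ and $\|\eta\|_\nn\le3C$. For $t\in R$ with $|t|\ll T$, put
$$
\xi=1+t\eta,\qquad \nn_t=\xi\nn,\qquad\eta_t=\eta/\xi,\qquad n_t=n\xi\xi'.
$$
Then $(\nn_t,\eta_t)$ is again a pair, and shifting by $t_1$ and then by $t_2$ is the same as shifting by $t_1+t_2$. The map $\theta\mapsto\theta/\xi$ identifies $\mm\nn^{-1}$ with $\mm\nn_t^{-1}$, and a direct calculation gives
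\begin{equation}\label{eShift}
y_{\nn_t}(\theta/\xi)=y_\nn(\theta)+t\bigl(\eta'y_\nn(\theta)-\theta'y_\nn(\eta)\bigr).
\end{equation}
Since $\xi$ and $\xi'$ are $1+O(T/Y)$, it follows that $\|\theta/\xi\|_{\nn_t}=\|\theta\|_\nn(1+O(T/Y))$. The function $\varphi$ is Lipschitz, so \eqref{eDouble} yields $W(\nn_t)=W(\nn)(1+O(T/Y))$ and
\begin{equation}\label{eWeight}
w(\nn_t,\eta_t)=w(\nn,\eta)+O\left(\frac{T}{YW(\nn)}\right).
\end{equation}

Let $f(\nn)$ be the indicator function of $H<|n|\le H_1$. Each pair with $fw\ne0$ is the shift by $t$ of exactly one pair in the range just considered. Summing over that range, we have for every $t\in\TT$
$$
\Sigma=\sum_{(\nn,\eta)}f(\nn)w(\nn,\eta)s_\nn=\sum_{(\nn,\eta)}f(\nn_t)w(\nn_t,\eta_t)s_{\nn_t}.
$$
Now $f(\nn_t)=f(\nn)$ unless $|n|$ is within $O(HT/Y)$ of $H$ or $H_1$. There are at most $H^{g+o(1)}T/Y$ such ideals $\nn$. Using \eqref{eDouble} and \eqref{eWeight} and averaging over $t$, we obtain
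\begin{equation}\label{eAverage}
|\Sigma|\le\sum_{(\nn,\eta)}f(\nn)w(\nn,\eta)|S(\nn,\eta)|+H^{g+o(1)}\frac TY,\qquad S(\nn,\eta)=\frac1{|\TT|}\sum_{t\in\TT}s_{\nn_t}.
\end{equation}
The weights $fw$ are at most $1$, and their sum is at most $H^{g+o(1)}$. It is thus enough to show that $S(\nn,\eta)$ is small for all but a few pairs.

Consider a pair in \eqref{eAverage} with $fwS\ne0$. Choose $u\in\TT$ such that $\nn_u$ is admissible. As $0<|\eta_u|<1$, we have $\eta_u\notin R$, and Proposition~\ref{pLine} applies to $(\nn_u,\eta_u)$. It gives
\begin{equation}\label{eG}
|S(\nn,\eta)|\le|G|,\qquad G=G(u,y,\lambda,\rho)=\frac1{|\TT|}\sum_{t\in\TT-u}\chi(1+t\rho)\leg{1+t\lambda}y.
\end{equation}
Here $\rho\in R/\ell R$ is the residue of $\eta_u$ modulo $\sqrt d$, and $\eta_u-\lambda\in y\nn_u^{-1}$. By \eqref{eShift},
$$
y=y_{\nn_u}(\eta_u)=y_\nn(\eta),\qquad 0<|y|\ll Ym.
$$
To a pair $(\nn,\eta)$ we attach $b=n(\eta+\eta')$ and $c=n\eta\eta'$. These lie in $R$ and satisfy
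\begin{equation}\label{eForm}
b^2-4nc=dy^2,\qquad|b|,|c|\ll H/Y.
\end{equation}
The triple $(n,b,y)$ determines $\eta$, and it determines $\nn$ up to $H^{o(1)}$ choices.

\paragraph{The case $\ell>H^{1/150}$.}
Here the cancellation comes from $\chi$, through the moment argument of Burgess \cite{Bur}. There are $O(T^g(Ym)^{2g})=O(T^{7g})$ choices of $(u,y,\lambda\bmod y)$. Fix one, and expand $\sum_\rho|G|^{2j}$. The set $\TT-u$ contains $0$, and its elements are distinct modulo $\ell$ because $T<\ell$. Weil's bound therefore applies to each tuple $(t_1,\dots,t_{2j})$ in which some non-zero entry occurs exactly once. There are $O_j(|\TT|^j)$ other tuples. Since $T^j\ge H\ge\sqrt\ell$,
$$
\sum_{\rho\bmod\ell}|G|^{2j}\ll\ell^gT^{-gj}+\ell^{g/2}\ll\ell^{g/2}.
$$
So $|G|>T^{-1/j}$ for only $O(T^2\ell^{g/2})$ values of $\rho$.

The triple $(n,b,c)$ attached to the shifted pair $(\nn_u,\eta_u)$ satisfies the congruences of Lemma~\ref{lCount}, because $\eta_u\equiv\eta_u'\equiv\rho\bmod\sqrt d$. The shifted pair and $u$ determine the original pair. Hence the number of pairs with $|S(\nn,\eta)|>T^{-1/j}$ is at most
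$$
H^{o(1)}T^{9g}\ell^{g/2}(1+H\ell^{-2/3})^g\le H^{g+o(1)}T^{9g}\bigl(H^{-\ve/2}+H^{-1/900}\bigr)^g\le H^{g+o(1)}T^{-g}.
$$
In the last step we used $H^{-1/900}\le H^{-\ve/2}=T^{-10}$. Now \eqref{eAverage} gives $|\Sigma|\le H^{g+o(1)}T^{-1/j}=H^{g-2\beta+o(1)}$.

\paragraph{The case $\ell\le H^{1/150}$.}
Here the cancellation comes from the Jacobi symbol. Let $b$ be attached to the original pair $(\nn,\eta)$. Let $y_1$ be the product of the primes of $R$ that divide $y$ to an odd power and do not divide $2\ell b$. No prime $v\mid y_1$ divides $\lambda$. Otherwise $v$ would divide the ideal $\eta_u\nn_u=\eta\nn$, hence $n\eta$, and hence $b$.

The summand in \eqref{eG} is a product of functions of $t$ modulo the odd primes dividing $\ell y$, each bounded by $1$. At $v\mid y_1$ the function is $\leg{1+t\lambda}v$. By the evaluation of Gauss sums, every normalized Fourier coefficient of the summand is thus at most $|y_1|^{-g/2}$. After the substitution $t=16t_1-u$, we are summing over a box of side $\lfloor T\rfloor$ in $\Z^g$, and the frequencies are $|\ell y|^{-1}$-separated in $(\mathbb R/\Z)^g$. Completing the sum gives
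$$
|G|\ll|y_1|^{-g/2}T^{-g}(T+|\ell y|\log H)^g\le H^{o(1)}|y_1|^{-g/2}(\ell Ym/T)^g.
$$
If $|y_1|\ge Y^{1/2}$, this is at most $H^{-11/300+o(1)}$.

It remains to count the pairs with $|y_1|<Y^{1/2}$. By \eqref{eForm} and the divisor bound, each $(b,y)$ arises from $H^{o(1)}$ pairs. There are $O((Ym)^g)$ possibilities with $b=0$. For each of the $O((H/Y)^g)$ values $b\ne0$, we have $y=y_1y_2y_3^2$ with $y_2\mid2\ell b$. The number of such $y$ is at most
$$
H^{o(1)}\sum_{0<|y_1|<Y^{1/2}}(Ym/|y_1|)^{g/2}\le H^{o(1)}(m^{1/2}Y^{3/4})^g.
$$
In total there are $O(H^{g-1/13})$ such pairs. So \eqref{eAverage} gives $|\Sigma|\le H^{g-1/30+o(1)}$. This proves Proposition~\ref{pI}.

\subsection{Sums of type II}
For each prime ideal $\pp$, choose a totally positive generator $\nu_\pp$ of $\pp^h$, and extend $\nn\mapsto\nu_\nn$ multiplicatively. We may assume that $a_\mm$ and $b_\nn$ are supported on admissible ideals. Then $\mm\nn$ is admissible exactly when $\leg{\nu_\nn}{\mm'}\ne0$.

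Insert \eqref{defs}, and fix the unit $u$ and the class of $\nu_\nn$ modulo $16$; there are $O(1)$ choices. Put $\mu=u\nu_\mm$. By Lemma~\ref{lMult}(i), the sign $\kappa(\mu\nu_\nn)\kappa(\nu_\nn)\leg{\nu_\nn}{\mm'}$ does not depend on $\nn$ as long as $\mm\nn$ is admissible. We absorb into the coefficients all factors that depend on only one variable, and replace $\mm$ by $\mm'$. It then suffices to bound
$$
B=\sum_{\Norm\mm\le M}\sum_{\Norm\nn\le N}a_\mm b_\nn\leg{\nu_\nn}\mm,
$$
where all ideals are odd and $|a_\mm|,|b_\nn|\le1$.

Both ranges may be too short for \eqref{eConvex}. As in \cite[Section 21]{FI}, we lengthen one of them by H\"older's inequality. Put $j=\lceil6/\vartheta\rceil$ and $Z=M^j\ge X^6$. The symbol is multiplicative in $\mm$, so
$$
|B|^j\le X^{o(1)}N^{j-1}|B_1|,\qquad B_1=\sum_{\Norm\mm\le Z}\sum_{\Norm\nn\le N}a^*_\mm b^*_\nn\leg{\nu_\nn}\mm,
$$
with $|a_\mm^*|\le X^{o(1)}$ and $|b^*_\nn|\le1$. By the Cauchy--Schwarz inequality,
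$$
|B_1|^2\le X^{o(1)}Z\sum_{\Norm\nn_1,\Norm\nn_2\le N}\left|\sum_{\mm\text{ odd}}\leg{\nu_{\nn_1\nn_2}}\mm\exp(-\Norm\mm/Z)\right|.
$$
The ideal $\nn_1\nn_2$ is a square for at most $X^{o(1)}N$ pairs, each contributing at most $X^{o(1)}Z$. For the other pairs $\nu_{\nn_1\nn_2}$ is not a square, since $h$ is odd. The symbol is then a non-principal ray class character modulo $4\nn_1\nn_2$, and \eqref{eConvex} bounds the inner sum by $Z^{1/2}X^{3/2+o(1)}\ll Z/N$. Thus $|B_1|^2\le X^{o(1)}Z^2N$, and
$$
|B|\le X^{o(1)}MN^{1-1/(2j)}.
$$
This proves Proposition~\ref{pII}, and with it Theorem~\ref{tSpin}.

\section{Proof of Theorem~\ref{tUniform}}

We need a variant of the criterion of Leonard and Williams \cite{LW} in which the solution of the conic is not normalized at $2$. We give a proof, which evaluates a character of order $4$ on a class of order $4$ as in \cite{Mil1}. Only the continuity of the $2$-adic factor will matter.

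\begin{lemma}\label{lCrit}
Let $x,y,z$ be non-zero integers with no common odd prime factor, such that $z>0$ and $qx^2+py^2=z^2$. Let $\chi_q$ be a Dirichlet character of order $4$ modulo $q$. Then
$$
e(pq)=\re\left(\Theta\,\chi_q(z)\leg zx\right),
$$
where $\Theta$ is a fourth root of unity with the following property. Every point $(U,V,Z)\in(\Q_2^\times)^3$ with $U+V=Z^2$ has a neighbourhood such that, for $(qx^2,py^2,z)$ in it, $\Theta$ depends only on $\chi_q(2)$ and the class of $x$ in $\Q_2^\times/(1+8\Z_2)$.
\end{lemma}

\begin{proof}
Let $F=\Q(\sqrt{-pq})$, with conjugation $\sigma$, and let $\qq$ be its prime above $q$. The element $\alpha=qx+y\sqrt{-pq}$ has norm $qz^2$ and trace $2qx$. An odd prime dividing $z$ does not divide $pqxy$. It therefore splits in $F$, and exactly one prime above it divides $\alpha$, to an even power.

The prime $2$ is unramified in $F$, and if it splits, the two valuations of $\alpha$ have even sum. So one of $\alpha$ and $2\alpha$ is a square times a unit $u$ in $F\otimes\Q_2$. The norm of $u$ is $q$ times a square, hence $1$ modulo $4$. It follows that one of $\pm u$ is a square modulo $4$. This is clear if $2$ splits. If $2$ is inert, write $u^3=1+2t$; then $t$ has even trace, so $u^3\equiv\pm1\bmod4$. We conclude that there is a unique $c\in\{\pm1,\pm2\}$ such that $F(\sqrt{c\alpha})/F$ is ramified at $\qq$ alone. Moreover,
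$$
(c\alpha)=\qq\bb^2,\qquad\Norm\bb=|c|z.
$$

Let $\phi$ be the quadratic character of this extension. It has conductor $\qq$, so $\phi((\xi))=\leg\xi\qq=\chi_q(\Norm\xi)$ for $\xi$ coprime to $\qq$. Hence $\psi(\aaa)=\overline{\chi_q}(\Norm\aaa)\phi(\aaa)$ defines a character of the class group of $F$. Its square is the non-trivial genus character, so $\psi$ has order $4$. The class of $\qq$ has order $2$, so the class of $\sigma\bb$ has order $4$. If the cyclic $2$-class group has order $2^a$, then $\psi(\sigma\bb)=(\pm i)^{2^{a-2}}$. Therefore $e(pq)=\re\psi(\sigma\bb)$.

Let $\bb_2$ be the part of $\bb$ above $2$. Modulo the odd part of $\sigma\bb$ we have $\alpha\equiv2qx$, so
$$
\psi(\sigma\bb)=\overline{\chi_q}(|c|z)\,\phi(\sigma\bb_2)\leg{2cqx}z.
$$
By quadratic reciprocity, $\leg qz=\chi_q(z)^2\chi_q(2)^{2v_2(z)}$ and $\leg xz=(x,z)_2\leg zx$. This gives the formula, with
$$
\Theta=\overline{\chi_q}(|c|)\,\chi_q(2)^{2v_2(z)}\leg{2c}z(x,z)_2\,\phi(\sigma\bb_2).
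$$
The quantities $c$ and $\phi(\sigma\bb_2)$ depend only on the algebra $F\otimes\Q_2$ and on its element $\alpha$, taken up to units congruent to $1$ modulo $8$. With $U=qx^2$ and $V=py^2$, the algebra is $\Q_2[s]/(s^2+UV)$ and $\alpha=(U+s)/x$. A small change of $(U,V)$ multiplies $UV$ by the square of a number close to $1$. It thus gives an isomorphic algebra and a nearby element $U+s$. The stated property of $\Theta$ follows.
\end{proof}

\begin{prop}\label{pCrit}
For each odd prime $\ell$ there is a choice of $\Psi$ with the following property. Let $r$ be an odd prime that splits completely in $K$, and let $\pp\mid r$. Then $\re s_\pp=e(\ell r)$ if $\ell r\equiv3\bmod4$, and $s_\pp=0$ otherwise.
\end{prop}

\begin{proof}
Fix an invertible class modulo $16\OO$. Consider all totally positive $\pi$ in this class that generate $\pp^h$ for some $\pp$ as in the statement. If there are none, put $\Psi=0$ on the class. Otherwise the class determines $r\equiv r^h=\Norm\pi$ modulo $8$, and we put $\Psi=0$ if $\ell r\equiv1\bmod4$. In the remaining case we must find a root of unity $\Psi$ such that $e(\ell r)=\re(\Psi\cdot[\pi])$ for all these $\pi$.

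Fix a point $\nu_*\in\OO\otimes\Z_2$ in the class. We choose it outside finitely many hypersurfaces, so that the quantities $B,z$ in the first case below, and $B,D,y,z$ in the second, are invertible over $\Q_2$ at $\nu_*$. Every element of $\OO\otimes\Z_2$ congruent to $1$ modulo $16$ is the square of one congruent to $1$ modulo $8$. So for each $\pi$ there is a totally positive $\xi\equiv1\bmod8$, generating a prime of degree one and norm greater than $\ell r$, such that $\nu=\pi\xi^2$ is as close to $\nu_*$ as we wish. Then $\nu$ is coprime to its other conjugates over $\Q$, and by Lemma~\ref{lMult}(ii),
$$
[\nu]=[\pi],\qquad(\nu)=\pp\aaa^2,\qquad\aaa=\xi\pp^{(h-1)/2}.
$$
Write $\nu=A+B\omega$. We write $a_1\approx a_2$ if $a_1/a_2$ is the same root of unity for all such $\nu$ sufficiently close to $\nu_*$. For example, $\kappa(\nu)\approx\leg AB$, by continuity of the Hilbert symbol.

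\emph{The case $\ell=q$, $r=p$.} We apply Lemma~\ref{lCrit} with $\chi_q=\chi$ and
$$
x=B,\qquad y=2\Norm\aaa,\qquad z=\nu+\nu'=2A+B.
$$
Both $x$ and $(qx^2,py^2,z)=(qB^2,4\nu\nu',\nu+\nu')$ are continuous in $\nu$, so $\Theta\approx1$. Also $\chi(z)=\chi(2)\chi(\nu)$ and $\leg zx=\leg{2A}B\approx\kappa(\nu)$. Thus $\Theta\chi_q(z)\leg zx\approx[\nu]$, as required.

\emph{The case $\ell=p$, $r=q$.} Write $\Norm_{K/\Q(\sqrt p)}\nu=z+y\sqrt p$ and $x=\Norm\aaa$. Then $z>0$ and $z^2-py^2=qx^2$. The integers $y$ and $z$ are coprime, because $\nu$ is coprime to its conjugates. We apply Lemma~\ref{lCrit} with $\chi_q=\leg\cdot\pp_4$. We have
$$
\chi_q(z)\leg zx=\leg z\nu_4,\qquad\chi_q(2)=\leg2\nu_4\leg2x.
$$
Quartic reciprocity in $K$ gives $\leg\gamma\nu_4\approx\leg\nu\gamma_4$ whenever $\gamma\in\OO$ is coprime to $\nu$, depends continuously on $\nu$, and is invertible over $\Q_2$ at $\nu_*$. In particular $\leg2\nu_4\approx\leg i\nu_4\approx1$. Further, $x\equiv q^{(h-1)/2}$ is fixed modulo $8$, and $qx^2=\Norm\nu$ is continuous in $\nu$. Hence $\Theta\approx1$, and it remains to show that $\leg z\nu_4\approx[\nu]$.

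For this we pass to subfields, as in \cite{KM1,Koy}. Let $E=\Q(\sqrt{-p})$. Write $\nu=C+Di$ with $C,D\in\OO_E$, and put $\nu^\dagger=C-Di$. Then $z-y\sqrt p=\nu'\nu^\dagger$, so modulo $\nu$,
$$
2z\equiv\nu'\nu^\dagger\equiv(-B\sqrt d)(-2iD).
$$
Consequently
$$
\leg z\nu_4\approx\leg\nu{\sqrt d}_4\leg A{B\OO}_4\leg C{D\OO}_4.
$$
The first factor is $\chi(\nu)$. The second is the square of the quartic symbol of $A$ modulo $B$ in $\Q(i)$, which is $\leg AB\approx\kappa(\nu)$. The third is $1$. Indeed, let $\mathfrak r$ be an odd prime of $E$ dividing $D$. If it splits in $K=E(i)$, the symbols of $C$ at the two primes above it are complex conjugates. If it is inert, then $\Norm\mathfrak r\equiv3\bmod4$, and $C^{((\Norm\mathfrak r)^2-1)/4}\equiv1\bmod\mathfrak r$. This completes the proof.
\end{proof}

Let $r$ be a prime with $\ell r\equiv3\bmod4$. If $r$ does not split completely in $K$, then $e(\ell r)=0$ by \eqref{eRedei}. There are $O(X^{1/2})$ prime ideals of degree greater than one and norm at most $X$. With $\Psi$ as in Proposition~\ref{pCrit}, we therefore have
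$$
\sum_{\substack{r\le X\\ \ell r\equiv3\bmod4}}e(\ell r)=\frac1{2g}\re\sum_{\Norm\pp\le X}s_\pp+O(X^{1/2}).
$$
Theorem~\ref{tUniform} now follows from Theorem~\ref{tSpin}.

\section{Proof of Theorem~\ref{tTwo}}
Let $\delta$ be given by Theorem~\ref{tUniform} for $\ve=1/6$. If $P\ge Q^{2/3}$, we sum over $p$ first and obtain $O(QP^{1-\delta})$. Otherwise $Q\ge P^{3/2}$, and summing over $q$ first gives $O(PQ^{1-\delta})$. Both bounds are $O((PQ)^{1-2\delta/5})$.

Now consider $pq\le X$. For $q\le X^{3/5}$ we have $X/q\ge q^{2/3}$, and we sum over $p$ first. In the remaining terms $p\le X^{2/5}$ and $X^{3/5}<q\le X/p$. Both endpoints are at least $p^{3/2}$, so we may sum over $q$ first. The total is
$$
\ll\sum_{q\le X^{3/5}}(X/q)^{1-\delta}+\sum_{p\le X^{2/5}}(X/p)^{1-\delta}\ll X^{1-2\delta/5}.
$$

\section{Proof of Theorem~\ref{tDensity} and Corollary~\ref{cLeast}}
For each $q$, fix a character $\chi_q$ of order $4$ modulo $q$. By \eqref{eRedei}, the indicator function of $h(-pq)\equiv a\bmod16$ is
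\begin{equation}\label{eIndicator}
\frac18+\frac18\sum_{j=1}^3\chi_q(-p)^j\pm\frac12e(pq),
\end{equation}
with the plus sign for $a=0$ and the minus sign for $a=8$. The middle terms are handled by a standard bilinear estimate, whose proof we include.

\begin{lemma}\label{lBilinear}
There is an absolute constant $c>0$ such that, for $j\in\{1,2,3\}$ and $|a_p|,|b_q|\le1$,
$$
B=\sum_{p\le P}\sum_{q\le Q}a_pb_q\chi_q(p)^j\ll PQ\min(P,Q)^{-c}.
$$
\end{lemma}

\begin{proof}
Suppose that $P\ge Q^3$. The Cauchy--Schwarz inequality and periodicity give
$$
|B|^2\le P\sum_{q_1,q_2\le Q}\Bigl|\sum_{n\le P}(\chi_{q_1}\overline{\chi_{q_2}})(n)^j\Bigr|\le P(PQ+Q^4)\ll P^2Q.
$$
This remains valid if $p$ runs over all positive integers. If $Q^{1/10}\le P<Q^3$, then H\"older's inequality with exponent $30$ reduces us to that case, and gives $|B|\le PQ^{1-1/60+o(1)}$.

Finally, suppose that $Q>P^{10}$. Write $\chi_q=\leg\cdot\varpi_4$, where $\varpi$ is a Gaussian prime of norm $q$. Apply the Cauchy--Schwarz inequality in $\varpi$, and extend the sum to all odd $\alpha\in\Z[i]$ of norm at most $Q$. For $p_1\ne p_2$, the function $\alpha\mapsto\leg{p_1p_2^3}\alpha_4^j$ is a non-principal character modulo $16p_1p_2$. Its sum over the disc is $O(P^2Q^{1/2})$. Hence $|B|^2\ll Q(PQ+P^4Q^{1/2})\ll PQ^2$.
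\end{proof}

Part (i) of Theorem~\ref{tDensity} follows from \eqref{eIndicator}, Theorem~\ref{tTwo}, and Lemma~\ref{lBilinear} with $P=Q=X$.

For part (ii), the fields in question have discriminant $-pq$, apart from $O(X/\log X)$ fields with even discriminant of absolute value at most $X$. By the prime number theorem in progressions,
$$
\#\{(p,q):pq\le X\}\sim\frac{X\log\log X}{2\log X}.
$$
In view of \eqref{eIndicator} and Theorem~\ref{tTwo}, it suffices to show that $\sum_{pq\le X}\chi_q(-p)^j$ has smaller order for $j=1,2,3$. There are $O(X\log\log\log X/\log X)$ pairs with $\min(p,q)\le(\log X)^{5/c}$. We divide the other pairs into $O((\log X)^2)$ dyadic boxes and remove the condition $pq\le X$ by Perron's formula. By Lemma~\ref{lBilinear}, they contribute $O(X/(\log X)^2)$. This proves (ii).

For Corollary~\ref{cLeast}, put $P=Q^{1/2+\ve}$. Lemma~\ref{lBilinear} gives
$$
\sum_{q\le Q}\sum_{j=1}^3\Bigl|\sum_{p\le P}\chi_q(-p)^j\Bigr|\ll PQ^{1-c/2}.
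$$
So the three inner sums are at most $PQ^{-c/4}$ in absolute value for all but $O(Q^{1-c/4})$ primes $q$. For every remaining $q$, \eqref{eIndicator} and Theorem~\ref{tUniform} show that $e(pq)$ takes each of the values $\pm1$ for a proportion $1/8+o(1)$ of the primes $p\le P$, uniformly as $Q\to\infty$.

\end{document}
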